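\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\XX}{\mathscr{X}}
\newcommand{\YY}{\mathscr{Y}}
\newcommand{\LL}{\mathscr{L}}

\title{Quantum Toric Stacks and Quantum Fans: a proof by monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

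\begin{document}

\begin{abstract}
We give a short proof of the theorem of Katzarkov, Lupercio, Meersseman and Verjovsky that simplicial quantum toric stacks, calibrated or not, form a category equivalent to that of their quantum fans. A point of such a stack with values in an affine toric variety is determined by its restriction to the dense torus, and a condition on monodromy decides which restrictions occur. The theorem follows formally from this description.

We also show that the theorem remains true when the base category of affine toric varieties is replaced by that of all complex analytic spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The classical dictionary between toric varieties and fans rests on one-parameter subgroups. The lattice points of a cone are the one-parameter subgroups that have a limit in its affine toric variety, and a homomorphism of tori extends to the varieties exactly when it respects these sets \cite{Fulton,CLS}.

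In Quantum Toric Geometry, as set up by Katzarkov, Lupercio, Meersseman and Verjovsky \cite{KLMV}, the lattice may be any finitely generated subgroup $\Gamma$ spanning $\R^d$. The torus becomes the stack $[\C^d/\Gamma]$, or $[\C^d/\Z^n]$ once a \emph{calibration} $\Z^n\to\Gamma$ is chosen. Toric varieties become stacks glued from quotients of $\C^k\times(\C^*)^{d-k}$ by discrete groups. Their main theorem \cite[Theorem 6.24]{KLMV} says that the dictionary survives: \emph{simplicial calibrated quantum toric stacks and simplicial calibrated quantum fans form equivalent categories, and a stack morphism is toric if and only if it restricts to a calibrated torus morphism.} The same holds without calibrations \cite[Theorem 5.18]{KLMV}.

Our purpose is to prove both statements by a single short argument (Theorem \ref{main}). We take from \cite{KLMV} only the definitions, all of which are recalled.

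The obstacle is that a morphism of quantum fans is given in charts by monomials with real exponents, and these are not maps. In \cite{KLMV}, the functor between two charts is therefore built from fibre products with partial exponentials and from associated covers. One checks on these that composition is respected, one glues, and one repeats the construction in the calibrated case.

We avoid writing morphisms in charts. Let $\Pi$ be $\Gamma$ or $\Z^n$. A point of a quantum toric stack with values in an affine toric variety $T$ restricts, over the torus $T^\circ$ of $T$, to a cover with group $\Pi$. So it has a monodromy $\pi_1(T^\circ)\to\Pi$. We show (Proposition \ref{chart} and Corollary \ref{points}) that \emph{nothing is lost by restricting to $T^\circ$, and the monodromies that occur are those sending the lattice points of the cone of $T$ into the monoid spanned by the generators of one cone of the quantum fan.} The condition comes from the fact that the winding number of a holomorphic function along a small circle is its order of vanishing. Now a torus morphism acts on monodromies by composition. Hence it extends exactly when it respects these monoids, and this is what it means to be a morphism of quantum fans. Gluing, functoriality and independence of choices all follow from the uniqueness of the extension.

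The proof is complete at the end of Section \ref{sec:stacks}. It takes place over the base category of \cite{KLMV}, which is very small. Section \ref{sec:analytic} is a complement, showing that the method also works for stacks over all complex analytic spaces.

Let us close with earlier work. Testing on one-parameter subgroups is the classical proof, see \cite[\S 3.3]{CLS}. For toric orbifolds, the equivalence with stacky fans is due to Iwanari \cite{Iwanari}, who already encodes a fan by the monoids just mentioned and uses a description of the functor of points, obtained from logarithmic geometry. Gillam--Molcho \cite{GM} and Geraschenko--Satriano \cite[\S 3]{GS} treat wider classes of algebraic toric stacks. Extending $2$-isomorphisms from a dense open substack is an idea used for separated Deligne--Mumford stacks by Fantechi, Mann and Nironi \cite[Appendix A]{FMN}. None of these results applies here, since quantum toric stacks are in general neither algebraic nor separated. In the irrational setting, the charts go back to the toric quasifolds of Battaglia and Prato \cite{BP1}. In their recent algebraic treatment \cite{BP2}, the morphisms are by definition those induced by morphisms of fans. Boivin \cite{Boivin} has extended the theorem of \cite{KLMV} to non-simplicial fans, a case that we do not consider.

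\section{Conventions on Stacks}

This section records the setting of \cite[\S 2]{KLMV} and the classical facts that we need. We write $\N=\{0,1,\dots\}$, $\T=\C^*$ and $E(x)=\exp(2\pi\sqrt{-1}\,x)$.

The base category $\mathfrak A$ consists of the affine toric varieties attached to cones, with toric morphisms. Coverings are by toric open subsets. For $T\in\mathfrak A$, we denote by $T^\circ$ its torus and by $\Lambda=\Lambda_T$ its lattice of one-parameter subgroups $t\mapsto t^u$. Thus $T^\circ=\Lambda_\C/\Lambda$ and $\Lambda=\pi_1(T^\circ)$. Let $\Lambda^+$ be the monoid of lattice points of the cone of $T$. The following facts can be found in \cite[Chapters 1--3]{Fulton}.
\begin{enumerate}[(T1)]
\item A homomorphism $S^\circ\to T^\circ$ extends to a toric morphism $S\to T$ if and only if it sends $\Lambda_S^+$ into $\Lambda_T^+$. In particular, $t\mapsto t^u$ extends to $\C\to T$ for $u\in\Lambda^+$.
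\item The subgroup $\Lambda_1$ generated by $\Lambda^+$ has a complement $\Lambda_2$ in $\Lambda$. Accordingly $T=T_1\times T_2$, where $T_1\in\mathfrak A$ is contractible with lattice $\Lambda_1$, and $T_2$ is a torus with lattice $\Lambda_2$. In particular, $\pi_1(T^\circ)\to\pi_1(T)$ is onto.
\item There is a unique closed orbit in $T$, and it lies in the closure of every orbit. Hence every covering of $T$ in $\mathfrak A$ has $T$ as a member.
\end{enumerate}

An object of the category $\mathfrak G$ is a complex analytic space $Y$ acted on by an abelian complex Lie group $Y^\circ$, which is identified with a dense Zariski open orbit. Its morphisms are the equivariant holomorphic maps that restrict to homomorphisms of these groups.

Let a discrete abelian group $G$ act on $Y\in\mathfrak G$ through a homomorphism $G\to Y^\circ$. An object of the stack $[Y/G]$ over $T\in\mathfrak A$ is a pair $(P,m)$. Here $P\to T$ is a principal $G$-cover in $\mathfrak G$, so that $P^\circ$ is an extension of $T^\circ$ by $G$, and $m\colon P\to Y$ is a $G$-equivariant morphism of $\mathfrak G$. Arrows are maps of $G$-covers that commute with the maps $m$.

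\begin{remark}
If one also requires the arrows to lie in $\mathfrak G$, the proofs below are unchanged. Whenever we form a category of stacks, $2$-isomorphic morphisms are identified.
\end{remark}

\section{Quantum Tori}

In this section we recall quantum tori and classify their points with values in a classical torus.

\subsection{Quantum Tori and their morphisms}
Let $\Gamma$ be a finitely generated subgroup of $\R^d$ that spans $\R^d$. A \emph{calibration} of $\Gamma$ is an epimorphism $h\colon\Z^n\to\Gamma$, together with a set $J\subset\{1,\dots,n\}$ of \emph{virtual generators} such that the $h(e_i)$ with $i\notin J$ span $\R^d$. To treat the two theories at once, we use a homomorphism $h\colon\Pi\to\R^d$ defined as follows:
\begin{itemize}
\item in the non-calibrated case, $\Pi=\Gamma$ and $h$ is the inclusion;
\item in the calibrated case, $\Pi=\Z^n$ and $h$ is the calibration.
\end{itemize}
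The \emph{quantum torus} is $\TT=[\C^d/\Pi]$, where $\nu\in\Pi$ acts as the translation by $h(\nu)$. Primes will denote a second set of data of the same kind.

\begin{definition}
A \emph{compatible pair} $(L,H)$ consists of a linear map $L\colon\R^d\to\R^{d'}$ and a homomorphism $H\colon\Pi\to\Pi'$ with $Lh=h'H$. In the calibrated case, $H$ must moreover send each $e_i$ with $i\in J$ to some $e_j$ with $j\in J'$, and each $e_i$ with $i\notin J$ into $\bigoplus_{j\notin J'}\Z e_j$.

A \emph{torus morphism} is the stack morphism $\LL\colon\TT\to\TT'$ induced by a compatible pair:
\[
\LL(P,m)=\bigl(P\times_H\Pi',\ [p,\nu']\mapsto Lm(p)+h'(\nu')\bigr),
\]
where $P\times_H\Pi'$ is the $\Pi'$-cover associated with $P$ through $H$.
\end{definition}

Without calibrations, a compatible pair is just a linear map with $L\Gamma\subset\Gamma'$. In both cases $H$ determines $L$, and composition of pairs induces composition of torus morphisms.

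\subsection{Monodromy}
An object $\xi=(P,m)$ of $\TT(T^\circ)$ has a \emph{monodromy} $\phi\colon\Lambda\to\Pi$, namely that of the cover $P\to T^\circ$. It depends only on the isomorphism class of $\xi$. By the definition of an associated cover,
\begin{equation}\label{push}
\text{the monodromy of $\LL(\xi)$ is $H\circ\phi$.}
\end{equation}

\begin{lemma}\label{torus}
Every homomorphism $\phi\colon\Lambda\to\Pi$ is the monodromy of an object of $\TT(T^\circ)$, unique up to isomorphism. This object is $\xi_\phi=(P_\phi,m_\phi)$, where
\[
P_\phi=(\Lambda_\C\times\Pi)/\{(u,-\phi(u))\mid u\in\Lambda\},\qquad
m_\phi[x,\nu]=(h\phi)_\C(x)+h(\nu).
\]
\end{lemma}

\begin{proof}
Since $[u,0]=[0,\phi(u)]$, the monodromy of $\xi_\phi$ is $\phi$. Let $(P,m)$ be any object with monodromy $\phi$. The exponential map $\exp\colon\Lambda_\C\to P$ of the Lie group $P$ lifts the universal cover of $T^\circ$, so it equals $\phi$ on $\Lambda$. Hence $[x,\nu]\mapsto\nu\cdot\exp(x)$ is an isomorphism of covers $P_\phi\to P$. The homomorphism $m\circ\exp$ is $\C$-linear and equals $h\phi$ on $\Lambda$, so this isomorphism identifies $m$ with $m_\phi$.
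\end{proof}

\section{The category of Quantum Fans}

Here we restate the definition of a morphism of quantum fans in terms of monoids. All fans are simplicial from now on.

A \emph{quantum fan} in $\Gamma$ is a fan $\Delta$ of simplicial cones in $\R^d$, with a chosen generator $v_i\in\Gamma$ on each ray. It is \emph{calibrated} if a calibration is given, the rays are indexed by a subset of $\{1,\dots,n\}\setminus J$, and $v_i=h(e_i)$. Put $b_i=v_i$ in the non-calibrated case and $b_i=e_i$ in the calibrated case, so that $b_i\in\Pi$ and $h(b_i)=v_i$.

We name a cone by the set $I$ of indices of its rays, and attach to it the free monoid
\[
\Pi_I=\sum_{i\in I}\N\, b_i\subset\Pi .
\]
Two cones $I$ and $K$ meet along their common face $I\cap K$, and the $v_i$ with $i\in I$ are linearly independent. Therefore, for $a_i\geq0$,
\begin{equation}\label{support}
\sum_{i\in I}a_iv_i\ \text{ lies in the cone }K\quad\Longrightarrow\quad a_i=0\ \text{ for }i\notin K.
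\end{equation}
In particular, $\Pi_I\cap\Pi_K=\Pi_{I\cap K}$.

\begin{definition}[{\cite[\S 4]{KLMV}}]
A \emph{morphism of quantum fans} is a linear map $L$ with $L\Gamma\subset\Gamma'$ such that
\begin{enumerate}[i)]
\item $L$ sends each cone of $\Delta$ into a cone of $\Delta'$;
\item whenever $Lv_i$ lies in a cone $I'$, it is an $\N$-linear combination of the $v'_j$ with $j\in I'$.
\end{enumerate}
In the calibrated case, let $\Delta_h$ be the classical fan in $\Z^n$ whose cones are spanned by the families $(e_i)_{i\in I}$, for $I\in\Delta$. A \emph{morphism of calibrated quantum fans} is a compatible pair $(L,H)$ such that $L$ is a morphism of quantum fans and $H$ is a morphism of classical fans $\Delta_h\to\Delta'_{h'}$. The resulting categories are denoted by $Q$ and $Q^{cal}$.
\end{definition}

\begin{lemma}\label{fans}
In both cases, a compatible pair $(L,H)$ is a morphism of fans if and only if
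\begin{equation}\label{F}
\text{for each $I\in\Delta$ there is $I'\in\Delta'$ with }H(\Pi_I)\subset\Pi'_{I'}.
\end{equation}
\end{lemma}

\begin{proof}
Without calibrations, i) and ii) give \eqref{F}. Conversely, \eqref{F} gives i), and it gives ii) by \eqref{support}. With calibrations, \eqref{F} says exactly that $H$ is a morphism $\Delta_h\to\Delta'_{h'}$. Applying $h'$, it implies the non-calibrated condition \eqref{F} for $L$, so $L$ is then a morphism of quantum fans.
\end{proof}

\section{Quantum Toric Stacks}\label{sec:stacks}

In this section we compute the points of a quantum toric stack, first in a chart and then globally, and we deduce the main theorem.

\subsection{Affine Quantum Toric Stacks}
Let $I$ be a cone. Complete $(b_i)_{i\in I}$ to a family $(b_i)_{i\in B}$ in $\Pi$ such that the vectors $v_i=h(b_i)$, $i\in B$, form a basis of $\R^d$. We identify $\Z^B$ with the subgroup of $\Pi$ generated by this family, and we set
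\[
G=\Pi/\Z^B,\qquad Y=\C^I\times\T^{B\setminus I},\qquad
E_B\Bigl(\sum_{i\in B}x_iv_i\Bigr)=\bigl(E(x_i)\bigr)_{i\in B}.
\]
The group $G$ acts on $Y$ by multiplication, through $E_B\circ h$. The \emph{chart} of $I$ is
\[
\UU_I=[Y/G].
\]
This is the stack $Q_I$, respectively $Q_I^{cal}$, of \cite[\S\S 5.2, 6.3]{KLMV}. There everything is written in the coordinates of the basis, and $G$ appears as $E_B(\Gamma)$, respectively $\Z^{n-d}$.

The map $E_B\colon\C^d\to\T^B$ is a $\Z^B$-cover. So $(P,m)\mapsto(P/\Z^B,E_B\circ m)$ identifies $\TT$ with the open substack $[\T^B/G]$ of $\UU_I$. The inverse sends a $G$-cover $P$ to the $\Pi$-cover $P\times_{\T^B}\C^d$. Any object of $\UU_I(T)$ has $m(P^\circ)\subset\T^B$, so restriction to $T^\circ$ is a functor
\[
\rho\colon\UU_I(T)\longrightarrow\TT(T^\circ).
\]
By the monodromy of $\xi\in\UU_I(T)$ we mean that of $\rho(\xi)$.

\begin{lemma}\label{disc}
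Let $P$ be a $G$-cover of a disc centred at $0$. Let $m\colon P\to Y$ be an equivariant holomorphic map that takes values in $\T^B$ over the punctured disc. Let $f$ be the restriction of $m$ to one sheet, and $a_i\in\N$ the order of vanishing of $f_i$ at $0$. Then the monodromy of $P\times_{\T^B}\C^d$ around $0$ is $\sum_{i\in I}a_ib_i$.
\end{lemma}

\begin{proof}
Over the chosen sheet, a point of this cover above $t$ is a choice of numbers $x_i$ with $E(x_i)=f_i(t)$. Turning once around $0$ adds $a_i$ to $x_i$, which is the action of $\sum_{i\in B}a_ib_i$. For $i\notin I$ the function $f_i$ has no zero, so $a_i=0$.
\end{proof}

\begin{proposition}\label{chart}
The functor $\rho\colon\UU_I(T)\to\TT(T^\circ)$ is fully faithful. Its essential image consists of the objects whose monodromy satisfies $\phi(\Lambda^+)\subset\Pi_I$.
\end{proposition}

\begin{proof}
Isomorphisms between two $G$-covers of $T$ are the sections of a covering space of $T$. Since $\pi_1(T^\circ)\to\pi_1(T)$ is onto, each section over $T^\circ$ extends uniquely to $T$. If an isomorphism commutes with the maps to $Y$ over $T^\circ$, it does so everywhere by density. Thus $\rho$ is fully faithful.

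Let $\xi\in\UU_I(T)$ and $u\in\Lambda^+$. Pull $\xi$ back along the map $\C\to T$ that extends $t\mapsto t^u$. Lemma \ref{disc} gives $\phi(u)\in\Pi_I$.

Conversely, assume $\phi(\Lambda^+)\subset\Pi_I$. By Lemma \ref{torus}, it suffices to extend $\xi_\phi$. Write $T=T_1\times T_2$ as in (T2). Since $\phi(\Lambda_1)\subset\Z^B$, we have
\[
P_\phi/\Z^B=T_1^\circ\times P_2,\qquad\text{where } P_2=\bigl((\Lambda_2)_\C\times G\bigr)/\Lambda_2
\]
is a $G$-cover of $T_2$. On this product, the homomorphism $E_B\circ m_\phi$ has the form $(t,p)\mapsto m_1(t)\,m_2(p)$, where $m_1\colon T_1^\circ\to\T^B$ is given on lattices by $\phi\colon\Lambda_1\to\Z^B$. By (T1), $m_1$ extends to a toric morphism $T_1\to Y$. The same formula on $T_1\times P_2$ then defines an object of $\UU_I(T)$ that extends $\xi_\phi$.
\end{proof}

\subsection{Simplicial Quantum Toric Stacks}\label{gluing}
Say that a stack $\YY\supset\TT$ is \emph{determined by its torus} if, for all $T\in\mathfrak A$, we have $\YY(T^\circ)=\TT(T^\circ)$ and the restriction $\rho\colon\YY(T)\to\TT(T^\circ)$ is fully faithful. We have just shown that charts have this property.

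\begin{lemma}\label{extend}
Let $\YY\supset\TT$ and $\YY'\supset\TT'$ be determined by their tori. A morphism $\LL\colon\TT\to\TT'$ extends to $\YY\to\YY'$ if and only if $\LL\rho(\xi)$ lies in the essential image of $\rho'$ for every object $\xi$ of $\YY$. Two extensions are related by a unique $2$-isomorphism inducing the identity of $\LL$.
\end{lemma}

\begin{proof}
Stack morphisms commute with pull-back along $T^\circ\hookrightarrow T$. So an extension $F$ comes with an isomorphism $\rho'F\cong\LL\rho$, and the condition is necessary. Assume that it holds. The functors $\rho$ and $\rho'$ commute with pull-backs, because toric morphisms preserve tori, and $\rho'$ is fully faithful. Hence the equation $\rho'F\cong\LL\rho$ has a solution $F$, unique up to a unique isomorphism. On $\TT$ the morphism $\LL$ is itself a solution, so $F$ extends $\LL$.
\end{proof}

For a face $K\subset I$, the open substack $[\C^K\times\T^{B\setminus K}/G]$ of $\UU_I$ is a chart of $K$. The image of $\rho$ in Proposition \ref{chart} does not depend on $B$. So, by Lemma \ref{extend}, the identity of $\TT$ extends to a unique isomorphism between any two charts of the same cone, and these isomorphisms satisfy the cocycle condition. They are the transition maps of \cite{KLMV}, since those also extend the identity of $\TT$, written in two different bases.

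\begin{definition}
The \emph{quantum toric stack} $\XX$ of a quantum fan, calibrated or not, is obtained by gluing the charts $\UU_I$ and $\UU_K$ along $\UU_{I\cap K}$ by these isomorphisms. Thus an object of $\XX(T)$ is a covering $(T_I)$ of $T$, with objects of $\UU_I(T_I)$ that match on the overlaps.
\end{definition}

Call $\phi\colon\Lambda\to\Pi$ \emph{admissible} if $\phi(\Lambda^+)\subset\Pi_I$ for some $I\in\Delta$.

\begin{corollary}\label{points}
The stack $\XX$ is determined by its torus. The essential image of $\rho\colon\XX(T)\to\TT(T^\circ)$ consists of the objects with admissible monodromy.
\end{corollary}

\begin{proof}
By (T3), every object of $\XX(T)$ lies in a single chart. So Proposition \ref{chart} gives the essential image. Suppose that $\xi\in\UU_I(T)$ and $\eta\in\UU_K(T)$ have isomorphic restrictions. Their common monodromy sends $\Lambda^+$ into $\Pi_I\cap\Pi_K=\Pi_{I\cap K}$. By Proposition \ref{chart}, both objects lie in $\UU_{I\cap K}$, where $\rho$ is fully faithful.
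\end{proof}

\subsection{Toric morphisms}
An \emph{affine toric morphism} $\UU_I\to\UU'_{I'}$ is a stack morphism that restricts to a torus morphism $\TT\to\TT'$. A \emph{toric morphism} $\XX\to\XX'$ is a stack morphism glued from affine toric morphisms, one on each chart of $\XX$. Quantum toric stacks and toric morphisms form a category, denoted by $\mathscr Q$ in the non-calibrated case and by $\mathscr Q^{cal}$ in the calibrated case.

\begin{theorem}\label{main}
The following statements hold with or without calibrations.
\begin{enumerate}[\rm i)]
\item The torus morphism induced by $(L,H)$ extends to a stack morphism $\XX\to\XX'$ if and only if $(L,H)$ is a morphism of fans. The extension is unique and toric.
\item A stack morphism $\XX\to\XX'$ is toric if and only if it restricts to a torus morphism $\TT\to\TT'$.
\item The correspondence in {\rm i)} defines equivalences of categories $Q\simeq\mathscr Q$ and $Q^{cal}\simeq\mathscr Q^{cal}$.
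\end{enumerate}
\end{theorem}

\begin{proof}
i) By Lemma \ref{extend}, Corollary \ref{points} and \eqref{push}, an extension is unique, and it exists if and only if $H\phi$ is admissible for every $T$ and every admissible $\phi$. If \eqref{F} holds, this is clearly the case. Moreover the extension then sends $\UU_I$ into $\UU'_{I'}$ by Proposition \ref{chart}, so it is toric. Conversely, take $T=\C^I$ and the map $\phi\colon\Z^I\to\Pi$ that sends $e_i$ to $b_i$. Then $\phi(\Lambda^+)=\Pi_I$, so the admissibility of $H\phi$ is condition \eqref{F} for the cone $I$. We conclude by Lemma \ref{fans}.

ii) A toric morphism restricts to a torus morphism by definition. The converse follows from i).

iii) Uniqueness shows that extension respects identities and composition, so we have a functor. It is surjective on objects by definition, and it is full by i) and ii). To see that it is faithful, let $\nu\in\Pi$ and let $\xi\in\TT(\T)$ be the object whose monodromy around $0$ is $\nu$. By \eqref{push}, that of $\LL(\xi)$ is $H(\nu)$. So the isomorphism class of $\LL$ determines $H$, and hence $L$.
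\end{proof}

\begin{example}
Let $\Gamma=\Z+\sqrt2\,\Z$ and let $\Delta$ be the half-line with generator $1$, so that $\XX=[\C/E(\Gamma)]$. Multiplication by $\sqrt2$ preserves both $\Gamma$ and the half-line. It induces the torus morphism $z\mapsto z^{\sqrt2}$ considered in \cite[\S 3.1]{KLMV}. This morphism does not extend to $\XX$. Indeed, the tautological object of $\XX(\C)$ has monodromy $1$, and $\sqrt2\notin\N$.
\end{example}

\section{Quantum Toric Stacks over analytic spaces}\label{sec:analytic}

In the calibrated case, the admissible monodromies are just the toric morphisms from $T$ to the classical toric variety of $\Delta_h$. So the points over $\mathfrak A$ retain little more than combinatorics, and one may ask whether Theorem \ref{main} depends on this small base category. In this section we show that it does not.

We now work over all complex analytic spaces, with the usual open coverings. The objects of $[Y/G]$ are arbitrary principal $G$-covers with an equivariant holomorphic map to $Y$. The other definitions are unchanged. The arguments below apply first to single charts, where they produce the gluing isomorphisms as in \S\ref{gluing}, and then to the glued stacks.

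For $T\in\mathfrak A$, call $\xi\in\XX(T)$ \emph{generic} if its restriction to $T^\circ$ lies in $\TT$. It then has a monodromy $\phi\colon\Lambda\to\Pi$. The next lemma takes the place of Corollary \ref{points}.

\begin{lemma}\label{generic}
The monodromy $\phi$ of a generic object $\xi$ is admissible, and $\xi$ lies in $\UU_I(T)$ whenever $\phi(\Lambda^+)\subset\Pi_I$. Restriction to $T^\circ$ is fully faithful on generic objects.
\end{lemma}

\begin{proof}
For $u\in\Lambda^+$ and $y\in T^\circ$, consider the curve $c\colon\C\to T$, $c(t)=t^uy$. As $y$ varies, $c(0)$ runs through an orbit of $T$, and every orbit arises from some $u$ \cite[\S\S 2.3, 3.1]{Fulton}. If $\xi$ lies in $\UU_K$ near $c(0)$, Lemma \ref{disc} gives
\begin{equation}\label{orders}
\phi(u)=\sum_{i\in K}a_ib_i,
\end{equation}
where $a_i$ is the order of vanishing at $t=0$ of the $i$-th coordinate along $c$.

Choose $K$ such that the open set $\xi^{-1}(\UU_K)$ meets the closed orbit. By (T3) this set meets every orbit. So \eqref{orders} holds for all $u\in\Lambda^+$, and $\phi$ is admissible.

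Now assume $\phi(\Lambda^+)\subset\Pi_I$. Write an arbitrary point of $T$ as $c(0)$, and let $\UU_K$ be a chart containing its image. By \eqref{support}, $a_i=0$ in \eqref{orders} for $i\notin I$, so the corresponding coordinates do not vanish at this point. Its image therefore lies in $\UU_{I\cap K}\subset\UU_I$.

It follows that two generic objects with isomorphic restrictions lie in a common chart. The first paragraph of the proof of Proposition \ref{chart} then gives full faithfulness.
\end{proof}

\begin{theorem}
Theorem \ref{main} also holds for quantum toric stacks over the site of complex analytic spaces.
\end{theorem}

\begin{proof}
A morphism $\UU_I=[Y/G]\to\XX'$ is an object $\eta\in\XX'(Y)$ together with isomorphisms $g^*\eta\cong\eta$, for $g\in G$, that satisfy the cocycle condition. A $2$-isomorphism is an isomorphism of objects compatible with them. If the morphism sends $\TT$ into $\TT'$, then $\eta$ and all the $g^*\eta$ are generic. By Lemma \ref{generic}, isomorphisms between such objects, and relations between these isomorphisms, extend uniquely from $\T^B$ to $Y$.

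Consequently a torus morphism $\LL$ has at most one extension to $\UU_I$, up to a unique $2$-isomorphism. It has one if and only if $\LL(\xi)$ extends to $Y$, where $\xi\in\TT(\T^B)$ is the tautological object. Now $\xi=\xi_\iota$ for the inclusion $\iota\colon\Z^B\to\Pi$, so $\LL(\xi)\cong\xi_{H\iota}$ by Lemma \ref{torus}. If this object extends, Lemma \ref{generic} gives a cone $I'$ with $H(\Pi_I)\subset\Pi'_{I'}$. Conversely, given such a cone, Proposition \ref{chart} provides an extension in $\UU'_{I'}(Y)$.

Intersections of charts are charts, so by uniqueness the extensions to the various $\UU_I$ glue. With Lemma \ref{fans}, this proves i). Statements ii) and iii) follow as before.
\end{proof}

\end{document}
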